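\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\def\eps{\varepsilon}

\begin{document}
\title{Sum-Product Bounds for Dual Numbers of Every Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sets $A$ of $n$ dual numbers in which at most $n^\alpha$ elements share a real part. We improve the sum-product bounds of Hase-Liu and Sheffer and extend them from $\alpha<0.607\ldots$ to every $\alpha<1$. Our exponent matches the best known real exponent when $\alpha\le0.289$, and is $(3-\alpha)/2$ when $\alpha\ge1/3$. A construction shows that it cannot exceed $2-\alpha$.

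As $\alpha\to1$, we obtain the stronger exponent $1+(3/4-o(1))(1-\alpha)$. When the real parts are rational we obtain $1+(1-o(1))(1-\alpha)$, which is asymptotically optimal. For sets with few sums, we determine the optimal exponent of the product set for every $\alpha$.
\end{abstract}

\section{Introduction}

A finite set of real numbers cannot be nearly closed under both addition and multiplication. In a ring with nilpotent elements this principle may fail, and one asks how much of it survives. The smallest real algebra of this kind is the ring of \emph{dual numbers} $\DD=\{b+\eps t: b,t\in\RR\}$, where $\eps^2=0$. We call $b$ the \emph{real part} of $b+\eps t$.

\parag{The sum-product problem.}
Write $M(A)=\max\{|A+A|,|AA|\}$. Let $\theta$ be the supremum of the exponents $c$ such that $M(A)=\Omega(|A|^c)$ for finite $A\subset\RR$. Elekes \cite{El} proved that $\theta\ge5/4$, and Solymosi \cite{So09} that $\theta\ge4/3$. Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} showed that $\theta<2$. The current bounds, due to Jia and Shen \cite{JS}, are $1.338794<\theta<1.897789$. Below, $\Omega^*(\cdot)$ and $O^*(\cdot)$ hide powers of $\log |A|$.

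\parag{Dual numbers.}
A set $A\subset\DD$ has \emph{multiplicity} $k$ if no more than $k$ of its elements share a real part. For sets of size $n$ and multiplicity $n^\alpha$, Hase-Liu and Sheffer \cite[Theorem 1.1]{HS} give lower bounds on $M(A)$ with the exponents
\[ \frac{4-2\alpha}3,\qquad \frac54,\qquad \frac32-\frac{5\alpha}8,\qquad \frac94-\frac{39\alpha}{16}+\frac{5\alpha^2}8, \]
on consecutive ranges of $\alpha$ that end at $1/8$, $1/3$, $1/2$, and $0.607\ldots$. Projecting to the real parts gives the exponent $\alpha+\theta(1-\alpha)$; see \eqref{eq:proj}. With the known lower bound for $\theta$, our first theorem improves both estimates for every $0<\alpha<1$.

\begin{theorem}\label{th:all}
Let $A\subset\DD$ have size $n$ and multiplicity $n^\alpha$. Then for every $\rho>0$,
\[ M(A)=\begin{cases}
\Omega\left(n^{\min\{\theta,\,(11-\alpha)/8\}-\rho}\right), & 0\le\alpha<1/3,\\[1mm]
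\Omega^*\left(n^{(3-\alpha)/2}\right), & 1/3\le\alpha<1.
\end{cases}\]
\end{theorem}

In particular, the exponent $1.338794$ holds up to multiplicity $n^{0.289}$, and $4/3$ holds up to multiplicity $n^{1/3}$.

\parag{High multiplicity.}
Hase-Liu and Sheffer raised the possibility that the true exponent is $\min\{2,3-2\alpha\}$. This fails for every $0<\alpha<1$. Indeed, the set
\[ A=\{b(1+\eps t): b,t\in\ZZ,\ 1\le b\le m,\ 1\le t\le k\} \]
has size $mk$ and multiplicity $k$, while $|A+A|\le4m^2k$ and $|AA|\le2m^2k$. Taking $k\approx n^\alpha$ gives $M(A)=O(n^{1+(1-\alpha)})$. Theorem \ref{th:all} provides half of the gain $1-\alpha$. Our main result provides more when $\alpha$ is large.

\begin{theorem}\label{th:high}
For every $\rho>0$ there is $\alpha_0<1$ with the following property. Let $A\subset\DD$ have size $n$ and multiplicity $n^\alpha$, where $\alpha_0\le\alpha<1$.\\
(a) We have $M(A)=\Omega^*\left(n^{1+(3/4-\rho)(1-\alpha)}\right)$.\\
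(b) If all real parts are rational, then $M(A)=\Omega^*\left(n^{1+(1-\rho)(1-\alpha)}\right)$.
\end{theorem}

The above construction lies in $\ZZ[\eps]$, so the constant $1$ in the factor $1-\rho$ is best possible.

\parag{Few sums.}
The grid construction of \cite{HS} has $O(n)$ sums and $O(n^{\min\{2,3-2\alpha\}})$ products. Among sets with few sums, it is optimal up to logarithms.

\begin{theorem}\label{th:few}
Let $A\subset\DD$ have size $n$ and multiplicity $n^\alpha$, where $0\le\alpha<1$. If $|A+A|\le Kn$, then $|AA|=\Omega^*\left(K^{-5}n^{\min\{2,3-2\alpha\}}\right)$.
\end{theorem}

\parag{What remains open.}
The optimal exponent for $M(A)$ is at most $\min\{\theta,2-\alpha\}$, and it is natural to ask whether equality holds. We do not settle this. Theorem \ref{th:high}(b) reaches this value only asymptotically, and only for rational real parts. We make no attempt to compute $\alpha_0$.

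\parag{Connections to previous works.}
Tao's sum-product theorem for algebras \cite{Tao09} gives an exponent $1+c(1-\alpha)$ with an unspecified $c>0$. Our proof of Theorem \ref{th:all} combines Elekes' incidence argument with Solymosi's count of neighboring pairs \cite{So05}.

For Theorem \ref{th:high}, we treat the growth of a sum of dilates $T+\lambda T$ as a height of $\lambda$. The stability of this quantity under field operations goes back to Katz and Tao (see \cite{Tao09}). Its relation to arithmetic heights appears in the work of Krachun and Petrov \cite{KP}. Part (a) uses the entropy fibring inequality, as in Gowers, Green, Manners, and Tao \cite{GGMT}, and iterates it in the manner of Ar\i kan's polarization \cite{Ar}. It also uses entropy between two scales, as in Hochman's work \cite{Ho}. Part (b) builds on Chang's use of $p$-adic valuations \cite{Ch}. Revealing valuations one prime at a time is in the spirit of P\'alv\"olgyi and Zhelezov \cite{PZ}.

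\section{Sets of any multiplicity}

Section \ref{ss:fib} sets up notation that is used throughout the paper. In Sections \ref{ss:all} and \ref{ss:few} we prove Theorems \ref{th:all} and \ref{th:few}.

\subsection{Fibers}\label{ss:fib}

We may assume that $n$ is large. Discard the at most $n^\alpha$ elements with real part zero. After possibly replacing $A$ with $-A$, at least half of the rest have a positive real part. By dyadic pigeonholing and further discarding, we may assume that
\[ A=\{b+\eps t: b\in B,\ t\in A_b\},\qquad B\subset\RR_{>0},\quad |B|=m,\quad |A_b|=k, \]
where $k\le n^\alpha$ and $mk=\Omega^*(n)$. In particular, $m=\Omega^*(n^{1-\alpha})$. Set $U_b=A_b/b$ and
\[ \Sigma_s=\{t: s+\eps t\in A+A\},\qquad \Pi_p=\{u: p(1+\eps u)\in AA\}. \]
Then $A_b+A_c\subset\Sigma_{b+c}$ and $U_b+U_c\subset\Pi_{bc}$, so
\begin{equation}\label{eq:proj}
|A+A|\ge k|B+B|,\qquad |AA|\ge k|BB|.
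\end{equation}

We use standard sumset and incidence estimates, which can be found in \cite{TV}. The Pl\"unnecke--Ruzsa inequalities give $|X+Z||Y|\le|X+Y||Y+Z|$. They also state that $|T+Y|\le L|T|$ implies $|jY-j'Y|\le L^{j+j'}|T|$, where $jY$ is the $j$-fold sum set. Two applications of the former show that for every finite $T\subset\RR$,
\begin{equation}\label{eq:tri}
|T+(b/c)T|=|T/b+T/c|\le k^{-2}\,|T+A_b|\,|T+A_c|\,|U_b+U_c|.
\end{equation}

The Szemer\'edi--Trotter theorem bounds the number of incidences between $P$ points and $L$ lines in $\RR^2$ by $O((PL)^{2/3}+P+L)$. A line contains at most $k$ points of a $k\times k$ Cartesian product. Hence, for $R\ge2$, only $O(k^4/R^3)$ lines contain at least $R$ of these points. Summing dyadically gives the following.

\begin{lemma}\label{le:rich}
Let $R\ge2$. The lines that contain at least $R$ points of a $k\times k$ Cartesian product in $\RR^2$ have $O(k^4/R^2)$ incidences with it.
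\end{lemma}

\begin{lemma}\label{le:el}
Every set of $\Omega(m^2)$ pairs in $B\times B$ has a subset $G$ of size $\Omega^*(m^2)$ with the following property. For some $L_+,L_\times\ge1$, every $(b,c)\in G$ satisfies $L_+k\le|\Sigma_{b+c}|<2L_+k$ and $L_\times k\le|\Pi_{bc}|<2L_\times k$, and
\[ |A+A||AA|=\Omega^*(m^{5/2}k^2L_+L_\times). \]
\end{lemma}
\begin{proof}
Choose $G,L_+,L_\times$ by dyadic pigeonholing. By Cauchy--Schwarz, there are $\Omega^*(m^3)$ triples with $(b,c),(b,c')\in G$. Each gives a different incidence, between the point $(b+c,bc')$ and the line $y=c'(x-c)$. There are at most $m^2$ such lines, so there are $\Omega^*(m^{5/2})$ such points. Each of these points $(s,p)$ has $|\Sigma_s||\Pi_p|\ge k^2L_+L_\times$.
\end{proof}

\subsection{Counting neighbors in a fiber}\label{ss:all}

\begin{proof}[Proof of Theorem \ref{th:all}]
When $k=1$, the theorem follows from \eqref{eq:proj} and $\theta>4/3$. Assume that $k\ge2$, and apply Lemma \ref{le:el} to $B\times B$.

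For $t\in A_b$ other than the maximum, let $t^+$ be the next element of $A_b$. Consider tuples $(b,c,c',t,x,y)$ with $(b,c),(b,c')\in G$, with $t$ as above, and with $(x,y)\in A_c\times U_{c'}$. Call a tuple \emph{close} if
\begin{itemize}
\item $t+x$ and $t^++x$ are at most $16L_+$ positions apart in $\Sigma_{b+c}$, and
\item $t/b+y$ and $t^+/b+y$ are at most $16L_\times$ positions apart in $\Pi_{bc'}$.
\end{itemize}
Fix all entries except $t$. The $k-1$ distances in the first condition add up to less than $2L_+k\le4L_+(k-1)$. So this condition fails for at most a quarter of the values of $t$, and the same holds for the second. Thus, there are $\Omega^*(m^3k^3)$ close tuples.

Call a tuple \emph{rich} if at least $R$ points $(x',y')\in A_c\times U_{c'}$ satisfy $x'-by'=x-by$. By Lemma \ref{le:rich}, there are $O(m^2k^5/R^2)$ rich tuples. We can therefore choose $2\le R=O^*(1+k/\sqrt m)$ so that $\Omega^*(m^3k^3)$ close tuples are not rich. Map each of these to
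\[ (b+c,\ t+x,\ t^++x;\quad bc',\ t/b+y,\ t^+/b+y). \]
There are $O(|A+A|L_+\cdot|AA|L_\times)$ possible images. An image determines $t^+-t$ and $(t^+-t)/b$, and hence $b,c,c'$. It also determines $x-by$. This leaves fewer than $R$ choices for $(x,y)$, and $x$ determines $t$. We conclude that
\[ |A+A||AA|L_+L_\times=\Omega^*\left(m^3k^2\min\{k,\sqrt m\}\right). \]
Multiplying by the bound of Lemma \ref{le:el} cancels $L_+L_\times$, and gives
\[ M(A)^4=\Omega^*\left(m^{11/2}k^4\min\{k,\sqrt m\}\right)=\Omega^*\left(\min\{n^{11/2}k^{-1/2},\,n^6k^{-2}\}\right). \]
The theorem follows since $k\le n^\alpha$.
\end{proof}

\subsection{Sets with few sums}\label{ss:few}

\begin{proof}[Proof of Theorem \ref{th:few}]
After increasing $K$ by a logarithmic factor, we have $|A+A|\le Kmk$ and $|B+B|\le Km$. Let $E$ be the number of solutions to $b_1b_2=b_3b_4$ in $B$. Solymosi \cite{So09} proved that $E=O(|B+B|^2\log m)$, so $E=O^*(K^2m^2)$.

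We have $\sum_{b,c}|A_b+A_c|\le m|A+A|\le Km^2k$. So there are a fiber $T=A_{b_0}$ and a set $B'\subset B$ of size at least $m/2$ with $|T+A_b|\le2Kk$ for all $b\in B'$.

Let $L=c_0\min\{k,m^2/\sqrt E\}$ for a small constant $c_0>0$. If $|T+\lambda T|\le Lk$, then at least half of $T\times T$ lies on lines $x+\lambda y=\text{const}$ that contain at least $k/(2L)$ points. By Lemma \ref{le:rich}, this happens for $O(L^2)$ values of $\lambda$. By Cauchy--Schwarz, these values are the ratios of $O(L\sqrt E)\le m^2/8$ pairs from $B$.

At least $m^2/8$ pairs $(b,c)\in B'\times B'$ remain, and they have $\Omega(m^4/E)$ distinct products. By \eqref{eq:tri}, each satisfies $|\Pi_{bc}|\ge Lk/(4K^2)$. Therefore,
\[ |AA|=\Omega^*\left(K^{-5}m^2k\min\{k,m\}\right)=\Omega^*\left(K^{-5}\min\{n^2,n^3/k^2\}\right).\qedhere \]
\end{proof}

\section{Sets of high multiplicity}\label{s:high}

In this section we prove Theorem \ref{th:high}(a). It rests on the following estimate for very large fibers. The construction in the introduction shows that the factor $m^{1-\rho}$ cannot be replaced with $m^{1+\rho}$.

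\begin{theorem}\label{th:fib}
For every $\rho>0$ there are $\delta,C>0$ with the following property. If $m\ge C$ and $k\ge m^C$, then at least $\delta m^2$ pairs $(b,c)\in B\times B$ satisfy
\[ |A_b+A_c|\,|U_b+U_c|>m^{1-\rho}k^2. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:high}(a)]
If $k<m^C$ then $m=\Omega^*(n^{1/(C+1)})$. By \eqref{eq:proj} and Elekes' bound, $M(A)=\Omega^*(nm^{1/4})$. This suffices when $1-\alpha\le1/(4C+4)$. If $k\ge m^C$, apply Lemma \ref{le:el} to the pairs from Theorem \ref{th:fib}. This gives $M(A)^2=\Omega^*(n^2m^{3/2-\rho})$, and we recall that $m=\Omega^*(n^{1-\alpha})$.
\end{proof}

In Section \ref{ss:ent} we define a height using entropy. In Section \ref{ss:liou} we show that a very small nonzero number must have a large height. In Section \ref{ss:pol} we use a failure of Theorem \ref{th:fib} to construct a very small number of small height.

\subsection{Entropy and heights}\label{ss:ent}

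All random variables take finitely many values. Throughout Section \ref{s:high}, Shannon entropy $H$ and mutual information $I$ are taken to base $m$. Thus, a bounded number of choices costs $o(1)$ as $m\to\infty$.

A \emph{source} $T=(X\mid W)$ is a real random variable $X$ together with side information $W$. Set $H(T)=H(X\mid W)$ and $\lambda T=(\lambda X\mid W)$. We identify a finite set with the uniform variable on it, without side information. Taking independent copies of $T$ and $T'=(X'\mid W')$, define the Ruzsa distance
\[ d[T;T']=H(X-X'\mid W,W')-\tfrac12H(T)-\tfrac12H(T'). \]
This distance is symmetric and obeys the triangle inequality. Moreover,
\[ |H(T)-H(T')|\le2d[T;T'],\qquad d[T;-T']\le3d[T;T']. \]
For independent $X,Y,Z$ we have $H(X+Y+Z)\le H(X+Y)+H(X+Z)-H(X)$. See \cite[Appendix A]{GGMT} for these facts, which extend to sources by averaging over the side information. When we only know that $Z$ is independent of $(X,Y)$, we still have
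\begin{equation}\label{eq:dep}
H(X+Y)\le H(X-Z)+H(Y+Z)-H(Z).
\end{equation}
Indeed, $H(X-Z,Y+Z)=H(X+Y)+H(Y+Z\mid X+Y)\ge H(X+Y)+H(Z)$.

The \emph{height} of $\lambda\neq0$ is $h_T(\lambda)=d[T;\lambda T]$, and we set $h_T(0)=0$. Then $h_T(1/\lambda)=h_T(\lambda)$ and $h_T(-\lambda)\le3h_T(\lambda)$. In addition,
\[ h_T(\lambda\mu)\le h_T(\lambda)+h_T(\mu),\qquad h_T(\lambda+\mu)\le h_T(\lambda)+h_T(\mu)+h_T(1). \]
For the last bound, take independent copies $X,X',X''$. Apply \eqref{eq:dep} to $X-\lambda X'$, $-\mu X'$, and $X''$, and then apply the three-variable inequality to $X-\lambda X'-X''$. Induction now gives the following.

\begin{lemma}\label{le:form}
Let $\lambda$ be given by a formula in $+,-,\times,\div$ with $j$ inputs, counted with repetition. If every input is nonzero and has height at most $C$, then $h_T(\lambda)=O(Cj)$.
\end{lemma}

\subsection{Adapting Liouville's inequality}\label{ss:liou}

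A set is \emph{$\zeta$-separated} if any two of its elements differ by at least $\zeta$.

\begin{lemma}\label{le:liou}
For every $C\ge1$ there is $C'$ such that the following holds when $m\ge C'$ and $H(T)\ge C'$. Let $0<|\Theta|<1$, and let $\Lambda\subset[1,2]$ be $|\Theta|$-separated. Assume that $|\Lambda|\le m^C$ and that the average of $h_T$ over $\Lambda$ is at most $C$. Then $h_T(\Theta)\ge\log_m|\Lambda|-2$.
\end{lemma}
\begin{proof}
We may assume that $h_T(\Theta)\le C$. All relations between entropies in this proof hold up to an additive $o(1)$, which we omit. The same applies to the bound on $\pi$ below.

Write $[Y]_s=\lfloor Y/s\rfloor$, with $[Y]_0=Y$ and $[Y]_\infty=0$. For $a\le b$, let
\[ H_{a,b}(Y\mid Z)=H([Y]_a\mid Z)-H([Y]_b\mid Z)=H([Y]_a\mid[Y]_b,Z). \]
This quantity is additive over consecutive ranges, and does not increase under further conditioning. It is unchanged when $Y$ is replaced with $\mu Y+\nu$, where $\mu,\nu$ are functions of $Z$ and $1\le|\mu|\le2$.

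Let $(X,W)$ and $(X',W')$ be independent copies of $T$, and set $e(a,b)=H_{a,b}(X\mid W)$. Split the entropy of $X-\Theta X'$ at the scale $|\Theta|s$. Conditioning on $X'$ above this scale and on $X$ below it, we get
\[ H(T)+h_T(\Theta)\ge e(|\Theta|s,\infty)+e(0,s). \]
That is, $e(|\Theta|s,s)\le h_T(\Theta)$ for every $s>0$.

\parag{Choosing scales.}
Let $\lambda$ be an independent uniform element of $\Lambda$, and let $V=X-\lambda X'$. The gain $g(a,b)=H_{a,b}(V\mid\lambda,W,W')-e(a,b)$ is additive and nonnegative, and $g(0,\infty)\le C$.

Halving $s$ changes $e(s,\infty)$ by $o(1)$. Starting from a very large $s$, choose $s'<s$ with $e(s',s)=1$, set $s''=|\Theta|s'$, and repeat from $s''$. Each round uses entropy at most $C+1$. For large $C'$, we can thus perform $J=\lceil4C(C+1)\rceil$ rounds. Fix a round with $g(s'',s)\le\iota$, where $\iota=C/J$. Then also $g(s',s)\le\iota$. Set $e=e(s'',s)\le1+h_T(\Theta)$.

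\parag{Two points near a line.}
Write $\bar Y=[Y]_{s''}$ and $Z=(W,W',[X]_s,[X']_s)$. Note that $Z$ is independent of $\lambda$, and that
\begin{equation}\label{eq:win}
H(\bar X,\bar X'\mid\lambda,Z)=2e,\qquad H(\bar V\mid\lambda,Z)\le e+\iota,\qquad H(\bar V\mid\lambda,Z,X')=e.
\end{equation}
Let $(X_1,X_1')$ and $(X_2,X_2')$ be conditionally independent copies of $(X,X')$ given $(\lambda,Z,\bar V)$. Let $Q=(\bar X_1,\bar X_1',\bar X_2,\bar X_2')$. Since $\lambda,\bar X,\bar X'$ determine $\bar V$ up to $O(1)$ choices, we have $H(Q\mid\lambda,Z)=4e-H(\bar V\mid\lambda,Z)$. Since $H(Q\mid Z)\le4e$, we get $I(\lambda;Q\mid Z)\le e+\iota$.

Let $\mathcal E$ be the event $|X_1'-X_2'|<s'$, and let $\pi$ be its probability. We always have $|(X_1-X_2)-\lambda(X_1'-X_2')|<s''$. Outside of $\mathcal E$, the value of $Q$ therefore confines $\lambda$ to an interval of length $O(|\Theta|)$. Such an interval contains $O(1)$ elements of $\Lambda$. So $H(\lambda\mid Q,Z)\le\pi C$, and
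\begin{equation}\label{eq:lam}
\log_m|\Lambda|\le1+h_T(\Theta)+\iota+\pi C.
\end{equation}

\parag{Bounding $\pi$.}
Let $Y=(\lambda,Z,\bar V,X_2',1_{\mathcal E})$. By \eqref{eq:win}, $I(X';\bar V\mid\lambda,Z)\le\iota$. Conditional independence then gives $H([X_1']_{s'}\mid Y)\ge1-\iota$. The values of $Y$ for which $\mathcal E$ holds contribute $o(1)$ to this entropy.

Take a fresh copy $(X'',W'')$ of $T$, and set $V''=X''-\lambda X_1'$. For a value $y$ of $Y$, we bound $H_{s',s}(V''\mid W'',Y=y)$ from below. If $\mathcal E$ holds, conditioning on $X_1'$ gives the bound $1$. Otherwise, conditioning on $X''$ gives the bound $H([X_1']_{s'}\mid Y=y)$. Averaging over $y$ leads to
\[ 1+\iota\ge H_{s',s}(V''\mid\lambda,W'',W')\ge H_{s',s}(V''\mid W'',Y)\ge\pi+1-\iota. \]
Thus $\pi\le2\iota$. Since $\iota(1+2C)\le1/2$, the lemma follows from \eqref{eq:lam}.
\end{proof}

\subsection{A small number of small height}\label{ss:pol}

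Let $F=(f_1,\ldots,f_q)$ be a list of nonzero reals, and let $(X_i,W_i)$ be independent copies of a source $T$. Write $Y=\sum f_iX_i$ and ${\bf W}=(W_1,\ldots,W_q)$. The \emph{$F$-children} of $T$ are the sources
\[ T^{(1)}=F*T=(Y\mid{\bf W}),\qquad T^{(i)}=(X_i\mid Y,X_2,\ldots,X_{i-1},{\bf W})\quad(2\le i\le q). \]

\begin{lemma}\label{le:child}
For sources $T,T'$ and $\lambda\ne0$, we have $\frac1q\sum_id[T^{(i)};\lambda T'^{(i)}]\le d[T;\lambda T']$. Moreover, $H(T^{(1)})\ge H(T)$, and $H(T^{(i)})\ge H(T)-h_T(-f_i/f_1)$ for $i\ge2$.
\end{lemma}
\begin{proof}
The vector ${\bf Y}=(Y,X_2,\ldots,X_q)$ is an invertible linear image of $(X_1,\ldots,X_q)$. So $\sum_iH(T^{(i)})=qH(T)$, and similarly for $T'$. For the same reason,
\[ H({\bf Y}-\lambda{\bf Y}'\mid{\bf W},{\bf W}')=qH(X-\lambda X'\mid W,W'). \]
Expand the left side by the chain rule, and condition each term further on the earlier coordinates of both ${\bf Y}$ and ${\bf Y}'$. This proves the first claim. For the bound on $H(T^{(i)})$, condition on every $X_l$ with $l\notin\{1,i\}$.
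\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fib}]
Let $r$ be a large integer depending on $\rho$, and set $\delta=1/(36r^2)$. We take $m$ and $\log_mk$ large in terms of $r$. Call a pair \emph{bad} if it satisfies the inequality of the theorem, and \emph{good} otherwise. Assume for contradiction that fewer than $\delta m^2$ pairs are bad.

A good pair has $d[A_b;-A_c]+d[U_b;-U_c]\le1-\rho$. By the triangle inequality,
\begin{equation}\label{eq:good}
h_{A_c}(b/c)\le1-\rho.
\end{equation}
Discard the at most $2\delta m$ elements of $B$ that have at least $m/2$ bad partners. Any two remaining elements $b,c$ have a common good partner. Hence $d[A_b;A_c]+d[U_b;U_c]\le2$, and so $h_{A_c}(b/c)\le2$.

\parag{Defining $\Theta$ and $\Lambda$.}
Let $N=\lfloor m/(5r)\rfloor$. Form $4N$ disjoint \emph{cells}, each consisting of $r$ consecutive remaining elements. Let $b^*$ be the largest element in the $2N$ leftmost cells. Map these cells into $(0,1]$ by $b\mapsto b/b^*$, and map the other $2N$ cells by $b\mapsto b^*/b$. The \emph{width} of a cell is the diameter of its image.

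Consider the $N$ narrowest cells on each side. Since $\delta m^2<N^2$, they include a left cell $\{x_1,\ldots,x_r\}$ and a right cell $\{y_1,\ldots,y_r\}$ such that every $(x_i,y_j)$ is good. Let $\zeta$ be the larger of their two widths, and set
\[ \Theta=\prod_{i<i'}(x_i-x_{i'})\prod_{j<j'}\left(\frac1{y_j}-\frac1{y_{j'}}\right). \]
Then $0<|\Theta|\le\zeta^{R+1}$, where $R=r(r-1)-1$.

One of the sides has $N$ cells of width at least $\zeta$. The minima of their images form a $\zeta$-separated set $\Lambda_0\subset(0,1]$. In particular, $\zeta\le1/(N-1)$. Let
\[ \Lambda=\Big\{1+\tfrac12\sum_{i=0}^{R-1}\lambda_i(\zeta/3)^i:\lambda_i\in\Lambda_0\Big\}\subset[1,2]. \]
Different choices of the $\lambda_i$ give values that differ by at least $\frac14\zeta(\zeta/3)^{R-1}\ge\zeta^{R+1}$. So $\Lambda$ is $|\Theta|$-separated and $|\Lambda|=N^R$. By Lemma \ref{le:form}, $h_{A_{y_r}}=O_r(1)$ on $\Lambda$.

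\parag{Computing $\Theta$ with lists.}
Order the numbers $z_{ij}=x_i/y_j$ by $j$, and then by $i$. Let $F_0=(1)$. If $z$ is the $\nu$-th of these numbers, let $F_\nu$ be the concatenation of $F_{\nu-1}$ and $-zF_{\nu-1}$. Let $G_0$ be the concatenation of $F_{r^2}$ and $-F_{r^2}$. Thus, $G_0$ lists the products of all subsets of the $z_{ij}$, each with both signs.

Expand the two Vandermonde products in $\Theta$. We obtain $(r!)^2$ terms, indexed by pairs of bijections $\sigma,\tau:\{1,\ldots,r\}\to\{0,\ldots,r-1\}$. Each term has the form
\[ \pm\prod_ix_i^{\sigma(i)}\prod_jy_j^{-\tau(j)}=\pm\prod_{\sigma(i)+\tau(j)\ge r}z_{ij}. \]
So the number $1$ and the terms of $-\Theta$ occupy distinct positions of $G_0$. Let $J=\lceil2\log_2r!\rceil$. By summing these terms in pairs, we obtain lists $G_1,\ldots,G_J=(1,-\Theta)$. Each arises from the previous one by replacing disjoint pairs of entries with their sums, and by deleting some entries, including any zeros.

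\parag{Stabilizing the sources.}
For a tuple of sources ${\bf T}=(T_1,\ldots,T_r)$, consider the following \emph{tests}: the heights $h_{T_j}(z_{ij})$, the distances $d[T_j;T_{j+1}]$, the height $h_{T_r}(1)$, and the average of $h_{T_r}$ over $\Lambda$. Define
\begin{align*}
\Gamma({\bf T})&=\sum_{i,j}h_{T_j}(z_{ij})+4\sum_{j<r}d[T_j;T_{j+1}]+(4J+1)h_{T_r}(1),\\
\Psi({\bf T})&=\Gamma({\bf T})+\beta\sum_{\text{tests }g}\sqrt{1+g({\bf T})}.
\end{align*}
We start with $T_j=A_{y_j}$, so every test is $O_r(1)$. Choose $\beta=\beta(r)>0$ so that $\Psi\le\Gamma+1$ for this tuple. By \eqref{eq:good},
\begin{equation}\label{eq:psi}
\Psi({\bf T})\le(1-\rho)r^2+O(r\log r).
\end{equation}

A \emph{child} of ${\bf T}$ is obtained by choosing one of the lists $F_\nu,G_l$ and an index $i$, and replacing every $T_j$ with $T_j^{(i)}$. Let $\gamma=\gamma(r)>0$ be small. As long as some child decreases $\Psi$ by at least $\gamma$, we replace ${\bf T}$ with that child. The bound \eqref{eq:psi} persists, so all tests remain $O_r(1)$, and the process stops after $O_r(1/\gamma)$ steps.

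At every step, $h_{T_r}(z_{ij})\le h_{T_j}(z_{ij})+2d[T_j;T_r]=O_r(1)$. By Lemmas \ref{le:form} and \ref{le:child}, a step decreases $H(T_r)$ by $O_r(1)$. So the final tuple has $H(T_r)\ge\log_mk-O_r(1/\gamma)$.

Let ${\bf T}$ now be the final tuple, and let $F$ be one of our lists. By Lemma \ref{le:child}, the average of a test over the $F$-children is at most its value at ${\bf T}$. Apply the identity
\[ b=a+\frac{b^2-a^2}{2a}-\frac{(b-a)^2}{2a} \]
with $a=\sqrt{1+g({\bf T})}$ and $b=\sqrt{1+g(\text{child})}$. Average over the $F$-children and sum over the tests. Since no child decreases $\Psi$ by $\gamma$, each $(b-a)^2$ is $O_r(\gamma)$. For sufficiently small $\gamma$, every test and every list therefore satisfy
\begin{equation}\label{eq:stab}
g(F*T_1,\ldots,F*T_r)\le g({\bf T})+r^{-2}.
\end{equation}

\parag{The height of $\Theta$.}
If $z_{ij}$ is the $\nu$-th number, then by definition
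\[ H(F_\nu*T_j)=H(F_{\nu-1}*T_j)+h_{F_{\nu-1}*T_j}(z_{ij}). \]
When $\nu=jr<r^2$, we switch from $T_j$ to $T_{j+1}$ at a cost of at most $2d[F_\nu*T_j;F_\nu*T_{j+1}]$. We also have $H(T_1)\le H(T_r)+2\sum_jd[T_j;T_{j+1}]$. Passing from $F_{r^2}$ to $G_0$ costs $h_{F_{r^2}*T_r}(1)$.

Next, write $G_{l+1}*T_r$ as $X+Y$, where $X$ and $Y$ may be dependent, and each is distributed as the sum over a sublist of $G_l$. Apply \eqref{eq:dep}, conditioned on all side information, with $Z$ an independent copy of $G_l*T_r$. Adding independent summands does not decrease entropy, so
\[ H(G_{l+1}*T_r)\le H(Z)+h_Z(1)+h_Z(-1)\le H(G_l*T_r)+4h_{G_l*T_r}(1). \]
Adding up all these costs, and using \eqref{eq:stab} and \eqref{eq:psi}, gives
\[ h_{T_r}(\Theta)=H(G_J*T_r)-H(T_r)\le\Gamma({\bf T})+O(1)\le(1-\rho)r^2+O(r\log r). \]
On the other hand, Lemma \ref{le:liou} applies to $T_r$ with a constant $O_r(1)$. It gives $h_{T_r}(\Theta)\ge R\log_mN-2\ge r^2-r-4$. This is a contradiction when $r$ is large.
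\end{proof}

\section{Rational real parts}

In this section we prove Theorem \ref{th:high}(b). We deduce it from the following result, which may be viewed as a divisor bound for rationals of small height $h_T$.

\begin{theorem}\label{th:div}
For every $\rho>0$ there is an integer $\kappa_0$ with the following property. Let $\kappa\ge\kappa_0$ be an integer, and let $m$ be sufficiently large in terms of $\kappa$. Let $B$ be a set of $m$ positive rationals, and let $T\subset\QQ$ satisfy $m^\kappa\le|T|<m^{\kappa+1}$. If $|T+\lambda T|\le m^6|T|$ for every $\lambda\in B/B$, then $|BB|\ge m^{2-\rho}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:high}(b)]
As in part (a), we may assume that $k\ge m^{\kappa_0}$. We may also assume that $M(A)\le m^2k$. By \eqref{eq:tri}, any fiber $T=A_{b_0}$ then satisfies $|T+\lambda T|\le m^6k$ for all $\lambda\in B/B$. These bounds survive a $\QQ$-linear map from the span of $T$ to $\QQ$ that is injective on $T$. For fixed $\alpha$, the integer $\kappa=\lfloor\log_mk\rfloor$ is bounded as $n\to\infty$. So Theorem \ref{th:div} and \eqref{eq:proj} give $|AA|\ge km^{2-\rho}=\Omega^*(n^{1+(1-\rho)(1-\alpha)})$.
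\end{proof}

In Section \ref{ss:val} we bound the number of valuation patterns in $B$. In Section \ref{ss:fac} we use this to prove Theorem \ref{th:div}. We fix an integer $R$ that is large in terms of $\rho$, and then take $\kappa$ large in terms of $R$.

\subsection{Counting valuations}\label{ss:val}

For a finite set $S$ of primes, let $\bv(x)=\bv_S(x)=(v_p(x))_{p\in S}$ be the vector of $p$-adic valuations. Let $\bv(x)^+$ be its coordinatewise positive part. For $\ba\in\ZZ^S$, let $I_\ba$ be the additive group $\{x\in\QQ:\bv(x)\ge\ba\}$.

Given $\bd\ge0$ in $\ZZ^S$, two nonzero rationals $x,y$ have the same \emph{$\bd$-type} if $\bv(x)=\bv(y)$ and $x-y\in I_{\bv(x)+\bd}$. Types are cosets of a multiplicative group, so the types of $x$ and $y$ determine the type of $x/y$.

Chang \cite[Proposition 8 and Lemmas 3, 4]{Ch} proved the following, up to clearing denominators. If $\bv_S$ is injective on a finite set $X$ of positive rationals, then the $j$-fold sum set satisfies
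\begin{equation}\label{eq:chang}
|jX|\ge|X|^j(2j^2)^{-j|S|}.
\end{equation}

Let $\Delta=(T-T)\setminus\{0\}$. Every $\lambda\in B/B$, including $1$, has $h_T(\lambda)\le18$. If $\lambda\ne0$ and $h_T(\lambda)<\kappa$, then $(t,t')\mapsto t-\lambda t'$ is not injective on $T\times T$, so $\lambda\in\Delta/\Delta$. By Lemma \ref{le:form}, there is an absolute $c>0$ such that \emph{every nonzero value of a formula with at most $c\kappa$ inputs from $B/B$ lies in $\Delta/\Delta$.}

\begin{lemma}\label{le:type}
Let $|S|\le R\ln m$, and let $0\le\bd\le\sum_{i=1}^{R^2}\bv(\lambda_i)^+$ with $\lambda_i\in B/B$. Then the elements of $\Delta/\Delta$ have at most $m^{O_R(\ln\kappa)}$ different $\bd$-types.
\end{lemma}
\begin{proof}
It suffices to count the types in $\Delta$. Choose $X\subset\Delta$ with one positive element for each value of $\bv$. By Pl\"unnecke--Ruzsa, the $\kappa$-fold sum set of $X$ has size at most $m^{12\kappa}|T|\le m^{14\kappa}$. By \eqref{eq:chang}, $|X|\le m^{14}(2\kappa^2)^{|S|}$.

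We claim that for every $\ba$ and every $\lambda\in B/B$, the elements of $\Delta$ in one coset of $I_\ba$ meet at most $16m^{24}$ cosets of $I_{\ba+\bv(\lambda)^+}$. Starting from each value $\ba$ of $\bv$ and applying the claim $R^2$ times proves the lemma.

Let $I$ be the group defined by the conditions $v_p(x)\ge a_p$ only for those $p\in S$ with $v_p(\lambda)>0$. Then $I$ contains $I_\ba$ and $\lambda I$, and $I_{\ba+\bv(\lambda)^+}=I_\ba\cap\lambda I$. So it suffices to bound a set $D\subset\Delta$ that lies in one coset of $I$ and whose elements are distinct modulo $\lambda I$.

Let $T_0$ be a largest intersection of $T$ with a coset of $I$. Let $T_1\subset T$ contain one element from each coset that meets $T$. A sum in $T_1+D+\lambda T_0$ determines its first summand by reduction modulo $I$, and then its second summand by reduction modulo $\lambda I$. With $Y=T\cup\lambda T$, Pl\"unnecke--Ruzsa gives
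\[ |D||T|\le|T_1||D||T_0|\le|Y+Y+Y-Y|\le(2m^6)^4|T|.\qedhere \]
\end{proof}

Given sets $V_p\subset\ZZ$ for $p\in S$, the \emph{censored vector} of $b$ is obtained from $\bv(b)$ by replacing each coordinate $v_p(b)\notin V_p$ with a blank. Set $K=\sqrt{\ln\kappa}$.

\begin{lemma}\label{le:cens}
In each of the following cases, the elements of $B$ have at most $m^{1/R}$ censored vectors.\\
(a) $|S|\le(\ln m)/K$, and $V_p=\ZZ\cap[\min_iv_p(b_i),\max_iv_p(b_i)]$ for some $b_1,\ldots,b_R\in B$.\\
(b) $|S|\le R\ln m$, and $|V_p|\le\exp(RK)$ for every $p\in S$.
\end{lemma}
\begin{proof}
(a) There are $2^{|S|}$ choices for the set of blanks. Fix one, and remove these primes from $S$. Write $V_p=\{a_p,\ldots,a_p+d_p\}$, and note that $\bd\le\sum_{i,l}\bv(b_i/b_l)^+$. Let $X\subset B$ have distinct valuation vectors, all between $\ba$ and $\ba+\bd$.

Let $E=\prod p^{d_p}$. Multiplication by $\prod p^{-a_p}$ identifies $I_\ba/I_{\ba+\bd}$ with $\ZZ/E\ZZ$. The representatives of $X$ in $\{1,\ldots,E\}$ have distinct greatest common divisors with $E$, and hence distinct valuation vectors. By \eqref{eq:chang}, the $j$-fold sum set $jX$ meets at least $j^{-1}|X|^j(2j^2)^{-j|S|}$ cosets of $I_{\ba+\bd}$. Elements of $jX$ in different cosets have different $\bd$-types.

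Take $j=\lceil\ln^2\kappa\rceil$. Then $(jX)/b_1\subset\Delta/\Delta$, and Lemma \ref{le:type} gives
\[ \ln|X|=O_R\left(\frac{\ln m}{\ln\kappa}+\frac{\ln m\cdot\ln\ln\kappa}{K}\right). \]
This proves (a) when $\kappa$ is large.

(b) Fix $\ba\in\ZZ^S$, and consider the family of sets $\{p\in S:v_p(b)\ge a_p\}$ with $b\in B$. Let $j=\lfloor c\kappa/5\rfloor$. Suppose that the family shatters a set $P$ of primes larger than $2^j$. That is, for each $Q\subset P$, the set associated with some $b_Q\in B$ meets $P$ exactly in $Q$. The number
\[ u_Q=\frac1{1+b_Q/b_{P\setminus Q}} \]
is congruent to $1$ modulo each $p\in Q$, and to $0$ modulo each $p\in P\setminus Q$. So the $2^{j|P|}$ positive numbers $\sum_{i=0}^{j-1}2^iu_{Q_i}$ are distinct modulo $\prod_{p\in P}p$. By Horner's rule, each is given by a formula with at most $5j$ inputs, and so lies in $\Delta/\Delta$.

Apply Lemma \ref{le:type} to $P$, with $\bd=(1,\ldots,1)\le\bv_P(b_P/b_\emptyset)^+$. We get $j|P|=O_R(\ln\kappa\cdot\ln m)$. Allowing also for the primes up to $2^j$, every shattered set has size at most $\kappa^{-1/2}\ln m$ when $m$ is large.

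By the Sauer--Shelah lemma, a family on $S$ that shatters no set of size larger than $D$ has at most $\sum_{i\le D}\binom{|S|}i$ members. Our family thus has at most $(3R\sqrt\kappa)^{\kappa^{-1/2}\ln m}\le m^{\kappa^{-1/3}}$ members. The censored vector of $b$ is determined by its sets for at most $2\exp(RK)$ fixed choices of $\ba$. Finally, $2\exp(RK)\kappa^{-1/3}\le1/R$ for large $\kappa$.
\end{proof}

\subsection{Recovering the factors of a product}\label{ss:fac}

\begin{proof}[Proof of Theorem \ref{th:div}]
In this proof, entropy is taken with the natural logarithm. Let $b,b'$ be independent uniform elements of $B$. Since $\ln|BB|\ge H(bb')=2\ln m-H(b\mid bb')$, it suffices to show that $H(b\mid bb')=O(\ln m/\ln R)$.

Let $S_1$ be a maximal set of primes with $H(\bv_{S_1}(b))\ge K|S_1|$. Let $S_2$ be a maximal set, disjoint from $S_1$, with $H(\bv_{S_2}(b)\mid\bv_{S_1}(b))\ge|S_2|/R$. Then $|S_1|\le(\ln m)/K$ and $|S_2|\le R\ln m$.

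Order the primes with $S_1$ first and $S_2$ next. Let $H_p$ be the entropy of $v_p(b)$ given the earlier valuations of $b$, so that $\sum_pH_p=\ln m$. By maximality, $H(v_p(b)\mid\bv_{S_1}(b))<K$ for $p\notin S_1$, and $H_p<1/R$ for $p\notin S_1\cup S_2$. Given $bb'$, we reveal the valuations of $b$ and $b'$ in this order, and bound the entropy of each stage.

\parag{The primes in $S_1$ and $S_2$.}
For $S_1$, define $V_p$ as in Lemma \ref{le:cens}(a), using independent uniform samples $b_1,\ldots,b_R$ on which we condition. For $S_2$, let $V_p$ consist of the values of $v_p(b')$ that have probability at least $\exp(-RK)$ given $\bv_{S_1}(b')$. In both cases, $v_p(b')\notin V_p$ with probability at most $2/R$. This follows from symmetry in the first case, and from Markov's inequality in the second.

In each of these two stages, we first reveal the censored vector of $b'$. By Lemma \ref{le:cens}, this costs at most $(\ln m)/R$. Together with $bb'$, it determines $v_p(b)$ except at the blanks. The set of blanks is independent of $b$, so revealing the missing values costs at most $\sum_p(2/R)H_p$. The two stages thus cost at most $6(\ln m)/R$.

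\parag{The remaining primes.}
Fix $p\notin S_1\cup S_2$, and condition on the earlier valuations of $b$ and $b'$. Then $X=v_p(b)$ and $X'=v_p(b')$ are independent. As the conditioning varies, their entropies $\eta,\eta'$ are independent and have mean $H_p$. The cost of $p$ is at most the average of $H(X\mid X+X')$.

We always have $H(X\mid X+X')\le\min\{\eta,\eta'\}$. By Markov's inequality, the cases with $\max\{\eta,\eta'\}>R^{-1/2}$ contribute at most $2R^{-1/2}H_p$.

In the other cases, fix a most likely value of each of $X,X'$, and let $\pi,\pi'$ be the probabilities of deviating from these values. Since $\eta\ge\pi$ and $\eta\ge\pi\ln(1/\pi)$, we have $\pi\le2\eta/\ln R$, and similarly for $\pi'$. Revealing whether both variables deviate costs at most $2\sqrt{\pi\pi'}\le\pi+\pi'$. Revealing $X$ when both deviate costs at most $\pi'\eta\le\pi'$. Otherwise, the sum shows whether one variable deviates, and if so it leaves at most two options. Therefore,
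\[ H(X\mid X+X')\le3(\pi+\pi')\le6(\eta+\eta')/\ln R. \]
So the prime $p$ costs $O(H_p/\ln R)$. Summing over $p$ completes the proof.
\end{proof}

\end{document}
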